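# Natural occupation numbers of one-dimensional $p$-wave fermions at finite scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The occupation numbers of one-dimensional $p$-wave fermions are known exactly at resonance, where they are doubly degenerate and independent of the trap. We determine their leading change at finite scattering length $a$, in the thermodynamic limit and for any continuous confining potential. Their distribution is that of the resonant values shifted by $\eta\lambda(1-\lambda)(4\lambda-1)$, where $\eta\propto|a|^{-1/2}$ is an explicit average over the cloud. The trap therefore enters through a single number. The result is proved with an error bound uniform in the trap, without assuming Bogoliubov theory or condensation. At fixed particle number, we show that the degenerate pairs split at most as $a^{-2}$.

**Introduction.** The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of the one-body density matrix (OBDM) $\rho_1$ measure how far a quantum state is from one of independent particles. For bosons they define condensation [1]. For fermions they lie in $[0,1]$, and values away from the endpoints signal correlations. They can rarely be computed for an interacting gas in a general trap.

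In one dimension, spin-polarized fermions with zero-range $p$-wave attraction map onto Lieb–Liniger bosons [2,3]. At resonance the bosons are free, and the fermions form the fermionic Tonks–Girardeau (FTG) gas. Bender, Erker and Granger found its Lorentzian momentum distribution [4]. Kościk and Sowiński proved that its density-matrix spectra do not depend on the trap [5]. Sabater, Rojo-Francàs, Astrakharchik and Juliá-Díaz gave the $\lambda_j$ for every particle number $N$, and interpreted their double degeneracy in terms of composite bosons [6]. Later work identified the state as a number-conserving BCS state [7], obtained its two-body spectrum [8], and extended universality to anyons [9].

All these results rest on the product form of the resonant wave function, which is lost at finite $a$. The available results off resonance are few-body numerics [5,10], high-momentum tails [11] and harmonic-fluid expansions at long distance [12]. To our knowledge, the bulk of the occupation spectrum has not been obtained there.

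In this Letter we find this spectrum near resonance in the thermodynamic limit, where it is not analytic in $1/a$. We also show that at finite $N$ the pair degeneracy survives any perturbation to first order.

**Fermions off resonance.** We use units in which the kinetic energy is $-\partial_x^2$. For $a<0$ the ground state is $\Psi\prod_{j<k}\operatorname{sgn}(x_k-x_j)$, where $\Psi$ is the bosonic ground state of [2]

$$
H=\sum_i\big[-\partial_i^2+U(x_i/N)\big]+c\sum_{i\ne j}\delta(x_i-x_j),\qquad c=\frac2{|a|}.
$$

The potential $U$ is continuous. It either tends to $+\infty$ at infinity or is defined on an interval with hard walls. The limit $N\to\infty$ at fixed $c$ and $U$ is the usual thermodynamic limit of a trapped gas. We normalize $\operatorname{Tr}\rho_1=N$.

At resonance and large $N$, the result of Ref. [6] reads $\lambda_j\simeq\mathcal L(\pi j/2N)$, where

$$
\mathcal L(q)=\frac1{1+q^2}.
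$$

Let $\varepsilon(n)$ be the Lieb–Liniger ground-state energy per unit length at density $n$. Let $n(s)$ minimize $\int[\varepsilon(n)+Un]\,ds$ subject to $\int n\,ds=1$. With the local coupling $\gamma(s)=c/n(s)$, define

$$
\eta=\frac2\pi\int n\,\gamma^{1/2}\,ds,\qquad \Delta=\int n\,\gamma^{1/2+1/120}\,ds .
$$

**Theorem.** *For every smooth $f$ on $[0,1]$ with $f(0)=0$ there is a constant $C_f$, independent of $c>0$ and $U$, such that*

$$
\limsup_{N\to\infty}\left|\frac1N\sum_jf(\lambda_j)-\frac2\pi\int_0^\infty\Big[f(\mathcal L)+\eta f'(\mathcal L)\,\mathcal L(1-\mathcal L)(4\mathcal L-1)\Big]dq\right|\le C_f\Delta. \tag{1}
$$

*Moreover, with an absolute constant $C$,*

$$
\limsup_{N\to\infty}\frac1N\sum_j\big[\lambda_j-\mathcal L(\pi j/2N)\big]^2\le C\Delta. \tag{2}
$$

The proof is in the Supplementary Material. For a cloud of fixed shape, $\Delta/\eta\to0$ as resonance is approached. Equation (1) then says that, to first order, the occupation numbers are distributed as

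$$
\lambda(q)=\frac1{1+q^2}+\eta\,\frac{q^2(3-q^2)}{(1+q^2)^3},\qquad q=\frac{\pi j}{2N}. \tag{3}
$$

On this curve, occupations above $1/4$ increase and those below $1/4$ decrease, in every trap.

Taking $f(\lambda)=\lambda^\nu$ with integer $\nu\ge1$ gives, as $N\to\infty$,

$$
\frac1N\operatorname{Tr}\rho_1^\nu=4^{1-\nu}\binom{2\nu-2}{\nu-1}\left[1+\frac{3(\nu-1)}{2(\nu+1)}\,\eta\right]+O(\Delta).
$$

In a flat box, $\eta=2\sqrt\gamma/\pi$. In a harmonic trap with central coupling $\gamma_0\to0$, the profile tends to an inverted parabola and $\eta\simeq3\sqrt{\gamma_0}/4$. Hence $N^{-1}\operatorname{Tr}\rho_1^2$ equals $\frac12+\sqrt\gamma/2\pi$ in the box and $\frac12+3\sqrt{\gamma_0}/16$ in the trap, to this order. Trap independence thus fails already at order $|a|^{-1/2}$.

Two checks are available. The tail of Eq. (3) is $(1-\eta)/q^2$, as the contact relation [11] and the Bogoliubov pair correlation $1-2\sqrt\gamma/\pi$ [13] require in a uniform gas. Also, the resonant kernel $(1-2r/N)^{N-1}$ at unit density gives the same function at order $1/N$, with $\eta$ replaced by $1/N$. In both cases the correction comes from sub-Poissonian number fluctuations.

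**Stability of the composite bosons.** Now fix $N$ and the trap. Let $\Psi_0$ be the FTG state and $\rho_1^0$ its OBDM. By Ref. [7], $\Psi_0$ is a BCS state built on the degenerate orbitals $\chi_{k\pm}$ of Ref. [6]. Each of its Slater determinants contains both orbitals of a pair or neither. The pair amplitudes decrease strictly with $k$, and hence so do the pair occupations $\lambda_k^0$. Let $g_k>0$ be the distance from $\lambda_k^0$ to the rest of the spectrum.

**Proposition.** *Let a normalized $N$-fermion state have squared overlap $1-\epsilon$ with $\Psi_0$, where $\epsilon\le g_k^2/16$. Then its two occupation numbers closest to $\lambda_k^0$ differ by at most $(1+4/g_k)\epsilon$.*

*Proof.* Let $\sigma$ be a Hermitian operator on the span of $\chi_{k\pm}$ with eigenvalues $\pm1$. Its second quantization has norm one and annihilates $\Psi_0$, so $|\operatorname{Tr}\sigma\rho_1|\le\epsilon$. The two eigenvalues of the corresponding $2\times2$ block of $\rho_1$ therefore differ by at most $\epsilon$.

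Occupation operators lie between $0$ and $1$, so $\|\rho_1-\rho_1^0\|\le\sqrt\epsilon$. The off-diagonal block thus has norm at most $\sqrt\epsilon$. The two occupation numbers are at distance at least $g_k-2\sqrt\epsilon\ge g_k/2$ from the spectrum of the complementary block. By the Schur complement formula, each is within $2\epsilon/g_k$ of an eigenvalue of the $2\times2$ block. ∎

At fixed $N$ the contact interaction is form bounded, and analytic perturbation theory gives $\epsilon=O(c^2)$. The splitting is therefore $O(a^{-2})$ in every trap.

**Conclusions.** We have extended the FTG occupation spectrum to finite scattering length. Its leading correction has a universal shape and a trap-dependent amplitude $\eta$. Equation (3) is proved for the distribution of the occupation numbers, in the sense of Eq. (1). For the ordered eigenvalues themselves we prove the mean-square bound (2). The exponent $1/120$ is not optimized.

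## Supplementary Material

The proof has three parts. Energy bounds fix the number fluctuations in intervals slightly shorter than the healing length. A change of scale then gives the number parity in microscopic intervals. Finally, the Pauli principle controls the OBDM at long distances.

### S1. Reduction to a uniform cell

Let $b(x)$ be the Bose field, and put

$$
\Phi(x)=b(x)\Psi,\qquad \rho(x)=\|\Phi(x)\|^2,\qquad \tau(x)=\|\Phi'(x)\|^2 .
$$

For an interval $B$, let $N_B$, $T_B$ and $W_B$ denote the particle number, the Neumann kinetic energy and $\sum_{i\ne j}\delta(x_i-x_j)$ in $B$.

The Fermi field is $\psi(x)=\Pi_xb(x)$, with $\Pi_x=(-1)^{N_{(-\infty,x)}}$. The anticommutation relations give $\|\int g\psi\|\le\|g\|_2$. Thus, for $x<y$ in the first formula,

$$
\rho_1(x,y)=\langle\Phi(x),(-1)^{N_{[x,y]}}\Phi(y)\rangle,\qquad \int|\rho_1(x,y)|^2dy\le\rho(x). \tag{S1}
$$

The function $\varepsilon(n)$ is independent of boundary conditions, convex, and analytic for $n>0$ [3,14]. It is not linear, so it is strictly convex. Hence $n(s)$ is unique, continuous and compactly supported. For each fixed interval $I_0$,

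$$
\frac{\langle N_{NI_0}\rangle}N\to\int_{I_0}n,\qquad \frac{\langle T_{NI_0}+cW_{NI_0}\rangle}N\to\int_{I_0}\varepsilon(n). \tag{S2}
$$

This is the standard local density limit (see [14] for power-law traps). Dirichlet boxes bound the limiting energy per particle above by $\int[\varepsilon(n)+Un]$. For any weak limit $\tilde n$ of the rescaled densities, Neumann boxes and convexity bound the internal energy in $I_0$ below by $\int_{I_0}\varepsilon(\tilde n)$. So $\tilde n=n$, and equality holds on every interval.

In Secs. S2–S5 we fix a cell $I=NI_0$ and rescale lengths so that its limiting mean density is one. Its length is then $L\propto N$, and the coupling is $\gamma$. We assume that $\gamma$ is small and that the limiting internal energy per length is at most $\varepsilon(1)+\gamma^2$.

A bar denotes the average over positions in $I$, and $\mathbb E=\overline{\langle\cdot\rangle}$. We drop terms that vanish as $N\to\infty$. By (S2), these include all effects of shifting positions by a bounded amount. Implied constants are absolute.

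Let $u(p,g)>0$ solve $p^2u(1+u)=g$. For $p>0$, set

$$
\omega(p,g)=p^2u^2=g+\tfrac12p^2-\tfrac12p\sqrt{p^2+4g}\le\min(g,g^2/p^2).
$$

This function decreases in $p$, and $\pi^{-1}\int_0^\infty\omega\,dp=e_*g^{3/2}$ with $e_*=4/3\pi$.

As in [15], take a Gaussian trial state of mean density one. For $|p|>\gamma$ and $u=u(p,\gamma)$, choose

$$
\langle b_p^\dagger b_p\rangle=\frac{u^2}{1+2u},\qquad \langle b_pb_{-p}\rangle=-\frac{u(1+u)}{1+2u},
$$

and put the remaining particles in a coherent condensate. Both functions have integrals $O(\sqrt\gamma\,|\log\gamma|)$. Wick's theorem gives

$$
\varepsilon(1)\le\gamma-\int_{|p|>\gamma}p^2u^2\,\frac{dp}{2\pi}+O(\gamma^2\log^2\gamma).
$$

The additive quantity $K_B=T_B+\gamma W_B-2\gamma N_B+\gamma|B|$ therefore satisfies

$$
\mathbb EK_B\le|B|\big[-e_*\gamma^{3/2}+O(\gamma^2\log^2\gamma)\big]\le0. \tag{S3}
$$

### S2. Short intervals

Define

$$
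X_B=\frac{N_B}{|B|}-1,\qquad \varphi(X)=\frac{X^2}{1+|X|},\qquad \varphi_3(X)=\min(|X|^3,|X|).
$$

The function $\varphi$ is convex, and $\varphi_3\le2\varphi$.

**Lemma 1.** *If $|B|=d\le\xi:=(10\gamma)^{-1/2}$, then $K_B\ge\frac12T_B+\gamma d\,\varphi(X_B)-18\gamma$.*

*Proof.* We use the cell method of [16]. Take a normalized $m$-particle state $\phi$. Let $n_p$ be its mean occupations of the Neumann modes and $T$ its kinetic energy. Cauchy–Schwarz gives $\langle W_B\rangle\ge d^{-1}\|\sum_pb_p^2\phi\|^2$. For $p>0$,

$$
|\langle b_0^2\phi,b_p^2\phi\rangle|\le m(n_p+\sqrt{n_p}).
$$

We also have

$$
\|b_0^2\phi\|^2\ge m(m-1)-2m\sum_{p>0}n_p,\qquad \sum_{p>0}n_p\le\frac{d^2T}{\pi^2},\qquad \sum_{p>0}\sqrt{n_p}\le d\sqrt{T/6}.
$$

Therefore $\langle W_B\rangle\ge m(m-1)/d-4mdT/\pi^2-m\sqrt T$. For $m\le m_0=\lfloor6\max(1,d)\rfloor$, this yields

$$
\tfrac12T_B+\gamma W_B\ge\gamma m(m-1)/d-\gamma^2m^2 .
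$$

This proves the lemma for $m\le m_0$ and $d\ge1$. For $m\le m_0$ and $d<1$, simply use $W_B\ge0$ and $d\varphi\le m+d$.

At $m=m_0$ the last bound is at least $3\gamma$ per particle. The lowest energy per particle is nondecreasing in $m$, as one sees by tracing out particles. So for $m>m_0$ we get $K_B-\frac12T_B\ge\gamma(m+d)\ge\gamma d\varphi$. ∎

Together with (S3), the lemma gives

$$
\bar\tau\lesssim\gamma^{3/2},\qquad \mathbb E\varphi(X_B)\le18/|B|\quad\text{for }|B|\le\xi. \tag{S4}
$$

### S3. Number fluctuations

Set

$$
A=\gamma^{-1/54},\qquad \ell=\frac A{\sqrt\gamma},\qquad M=\frac1{A\sqrt\gamma},\qquad \delta=\frac{\sqrt A}\ell=\gamma^{1/2+1/108}.
$$

In the cell, $\eta=2\sqrt\gamma/\pi$. Let $X(x)=X_J$, where $J$ is the window of length $M$ centered at $x$.

**Lemma 2.**

$$
\mathbb E\varphi(X)=\frac1M-\eta+O(\delta),\qquad \mathbb E\varphi_3(X)+\overline{\varphi(\langle X\rangle)}\lesssim\frac1\ell .
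$$

*Proof.* Consider a box $B$ of length $\ell$, with coordinates $[0,\ell]$, containing $m$ particles. Its position will be averaged over. Mode sums run over $p=\pi/\ell,2\pi/\ell,\dots$. Define

$$
e_p=\sqrt{2/\ell}\cos px,\qquad s_p=\sqrt{2/\ell}\sin px,\qquad \zeta_p=\sum_ie_p(x_i),
$$

and the counting function

$$
D(x)=\#\{x_i<x\}-\frac{mx}\ell=\sum_p\frac{\zeta_p}p\,s_p(x).
$$

At its jumps, $D$ takes the midpoint value. Norms without a subscript are $L^2$ norms. We have

$$
\sum_iD(x_i)^2=\frac m\ell\|D\|^2-\frac m{12},\qquad \partial_i\|D\|^2=-2D(x_i),\qquad \|D\|_\infty^3\le\frac{3m}\ell\|D\|^2. \tag{S5}
$$

The first identity is $\int d(D^3)=0$. The inequality holds because $D$ vanishes at both ends and decreases only with slope $-m/\ell$.

*Step 1: localization.* Put $\Lambda=A^2\ell$ and choose cutoffs with $\chi^2+\tilde\chi^2=1$. If $|X_B|>A\gamma^{1/4}$, set $\chi=0$. Otherwise let both be smooth functions of $\|D\|/\Lambda$, with $\chi=1$ for $\|D\|\le\Lambda$ and $\chi=0$ for $\|D\|\ge2\Lambda$. Write $K_B[\cdot]$ for the quadratic form. By (S5), the IMS localization error is $O(\Lambda^{-2})$. Hence (S3) gives

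$$
\overline{K_B[\chi\Psi]}+\overline{K_B[\tilde\chi\Psi]}\le-e_*A\gamma+C\gamma. \tag{S6}
$$

*Step 2: large fluctuations.* Sum Lemma 1 over $\lceil\ell/\xi\rceil$ equal subintervals and use convexity:

$$
K_B\ge\tfrac12T_B+\gamma\ell\varphi(X_B)-CA\gamma .
$$

If $|X_B|>A\gamma^{1/4}$, the second term is $\gtrsim A^3\gamma$.

In the other sectors, $m\le2\ell$. Let $N_+$ count the particles outside the constant mode. The operator $\zeta_p$ equals $\ell^{-1/2}(b_0^\dagger b_p+b_p^\dagger b_0)$ plus a term that commutes with $N_+$ and is bounded by $\sqrt{2/\ell}\,N_+$. So $\zeta_p^2\lesssim1+N_+$, and $\|D\|^2\lesssim\ell^2(1+\ell^2T_B)$. Since $\|D\|\ge\Lambda$ on the support of $\tilde\chi$, the kinetic energy there is $\gtrsim A^2\gamma$. In both cases,

$$
K_B[\tilde\chi\Psi]\gtrsim A^2\gamma\langle\tilde\chi^2\rangle. \tag{S7}
$$

*Step 3: small fluctuations.* Let $v_p,h_p$ be real numbers such that

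$$
|v_p|\lesssim\gamma\min\big(1,(pM)^{-2}\big),\qquad \sum_p\frac{h_p^2}{p^2}\lesssim\gamma^2\Lambda^2,\qquad \sum_ph_p^2\lesssim\frac{\gamma^2\Lambda^2}{M^2},
$$

and $\sum_p|h_p|<\infty$. Define

$$
\sigma_p=v_p\zeta_p+h_p,\qquad Y=\sum_p\frac{\sigma_p}ps_p,\qquad w=\gamma D-Y,\qquad F_i=w(x_i)-\gamma\Big(\frac12-\frac{x_i}\ell\Big).
$$

The field $F_i$ vanishes when $x_i$ is at a wall. Expanding $\sum_i\|(\partial_i-F_i)\phi\|^2\ge0$ gives $T_B\ge-\sum_i(\partial_iF_i+F_i^2)$. The jumps of $D$ cancel the contact interaction exactly, leaving

$$
T_B+\gamma W_B\ge\frac{\gamma m(m-1)}\ell+\sum_p\sigma_p\zeta_p-\sum_{i,p}v_ps_p(x_i)^2-\sum_iF_i^2 .
$$

On the support of $\chi$ we have $\|Y\|\lesssim\gamma\Lambda$, $\|Y'\|\lesssim\gamma\Lambda/M$ and $\|D\|_\infty\lesssim\Lambda^{2/3}$. Integration by parts and (S5) give

$$
\sum_iw(x_i)^2=(1+X_B)\|w\|^2-\frac{\gamma^2m}{12}+\gamma\int Y'D^2-2\int YY'D .
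$$

The two integral terms are $\lesssim\gamma^2\Lambda^{8/3}/M=A^9\gamma^{7/6}=\gamma$. Also,

$$
\sum_{i,p}v_ps_p(x_i)^2=(1+X_B)\sum_pv_p-(2\ell)^{-1/2}\sum_pv_p\zeta_{2p},
$$

and the last term is $\lesssim\gamma\Lambda M^{-3/2}$ by Cauchy–Schwarz. Replacing $F_i$ by $w(x_i)$ costs $O(\gamma^2\Lambda\sqrt\ell)$.

These last two errors, together with $\gamma^2m$, $|X_B|\,\|w\|^2$ and $|X_B|\sum_p|v_p|$, are all $\lesssim A^7\gamma^{5/4}\le\gamma$. Thus, on the support of $\chi$,

$$
K_B\ge\gamma\ell X_B^2+\sum_p\Big[\sigma_p\zeta_p-\frac{(\gamma\zeta_p-\sigma_p)^2}{p^2}-v_p\Big]-C\gamma. \tag{S8}
$$

*Step 4: two choices of the parameters.* Put

$$
\theta_p=\Big(\frac{\sin(pM/2)}{pM/2}\Big)^2,\qquad S_p=\frac p{\sqrt{p^2+4\gamma}},\qquad z_p=\langle\chi^2\zeta_p\rangle .
$$

First choose $v_p=\omega(p,\gamma)$ and $h_p=\gamma\theta_pS_pz_p$. This is admissible because $\sum_pz_p^2/p^2\le4\Lambda^2$. The bracket in (S8) becomes

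$$
\gamma\theta_pz_p\zeta_p-\frac{\gamma^2\theta_p^2z_p^2}{p^2+4\gamma}-\omega(p,\gamma).
$$

Since $\sum_p\omega(p,\gamma)\le e_*A\gamma$, we obtain

$$
K_B[\chi\Psi]\ge-e_*A\gamma-C\gamma+\gamma\ell\langle\chi^2X_B^2\rangle+\tfrac34\gamma\sum_p\theta_pz_p^2 .
$$

Comparison with (S6) and (S7) yields

$$
\ell\,\mathbb E[\chi^2X_B^2]+\overline{\textstyle\sum_p\theta_pz_p^2}+A^2\,\mathbb E\tilde\chi^2+\gamma^{-1}\overline{K_B[\tilde\chi\Psi]}\lesssim1. \tag{S9}
$$

Next choose $h_p=0$ and $v_p=\gamma-p^2u(p,g_p)$, where $g_p=\gamma(1+t\theta_p)$ and $|t|\le\frac12$. The bracket becomes $-t\gamma\theta_p(\zeta_p^2-1)-\omega(p,g_p)$. Now

$$
\partial_g\omega(p,\gamma)=1-S_p,\qquad \partial_g^2\omega=2p\,(p^2+4g)^{-3/2}.
$$

Taylor expansion gives

$$
K_B[\chi\Psi]\ge-e_*A\gamma-t\gamma\Big\langle\chi^2\sum_p\theta_p(\zeta_p^2-S_p)\Big\rangle-C\gamma(1+t^2A).
$$

Taking $t=\pm A^{-1/2}$ in turn and using (S6) and (S7), we find

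$$
\Big|\mathbb E\Big[\chi^2\sum_p\theta_p(\zeta_p^2-S_p)\Big]\Big|\lesssim\sqrt A. \tag{S10}
$$

We will also use

$$
\sum_p\theta_pS_p=\frac\ell M-\eta\ell+O(1). \tag{S11}
$$

This follows from $\sum\theta_p=\ell/M-\frac12$, from $\sum(1-S_p)=\eta\ell+O(1)$, and from $\sum(1-\theta_p)(1-S_p)\lesssim\ell\gamma M=1$.

*Step 5: windows.* Define $\tilde X(x)$ like $X(x)$, but for the configuration reflected at the walls of $B$. Then

$$
\tilde X=X_B+\sum_p\frac{\sin(pM/2)}{pM/2}\zeta_pe_p,\qquad \int_B\tilde X^2=\ell X_B^2+\sum_p\theta_p\zeta_p^2 .
$$

The two functions agree for windows contained in $B$. The other windows form a fraction $M/\ell$. For them, convexity and (S4) give $\mathbb E\varphi(\tilde X)\le36/M$, so they contribute $O(1/\ell)$ to averages of $\varphi$.

Next, partition $B$ into windows and two shorter end pieces. Apply Lemma 1 and average over the offset of the partition:

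$$
\gamma\int_{J\subset B}\varphi(X)\,dx\le K_B+CA^2\gamma .
$$

By (S9), the part $\tilde\chi\Psi$ also contributes $O(1/\ell)$ to $\mathbb E\varphi(X)$.

On the support of $\chi$ we have $|\tilde X|\le|X_B|+2\|D\|_\infty/M\lesssim A^{-6}$. There, both $\varphi_3(\tilde X)$ and $\tilde X^2-\varphi(\tilde X)$ are $\lesssim A^{-6}\varphi(\tilde X)$, which has mean $O(1/\ell)$. This proves the bound on $\mathbb E\varphi_3$. It also shows that

$$
\mathbb E\varphi(X)=\frac1\ell\,\mathbb E\Big[\chi^2\Big(\ell X_B^2+\sum_p\theta_p\zeta_p^2\Big)\Big]+O(1/\ell).
$$

Equations (S9)–(S11) now give the first assertion.

Finally, Jensen's inequality gives $\varphi(\langle X\rangle)\lesssim\langle\chi^2X\rangle^2+\langle\tilde\chi^2\varphi(X)\rangle$. The second term has just been bounded. For the first, use (S9) and

$$
\int_B\langle\chi^2\tilde X\rangle^2=\ell\langle\chi^2X_B\rangle^2+\sum_p\theta_pz_p^2 .\qquad∎
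$$

### S4. Counting statistics at short distances

The next argument is a quantum counterpart of the multiscale replacement in the second-order Boltzmann–Gibbs principle [17].

**Lemma 3.** *For $0<z\le2d$ and $d\le M$,*

$$
\mathbb E\,(1-z/d)^{N_{[x,x+d]}}=e^{-z}\big(1-\tfrac12\eta z^2\big)+O\big((1+z)^4\delta\big).
$$

*Proof.* The claim is trivial if $z>M/2$, so assume otherwise. Call the left side $\mathcal Z(d)$. Put $\mathsf N=N_{[x,x+d]}$, $u=1-z/d$ and $g(y)=\langle\Phi(y),u^{\mathsf N}\Phi(y)\rangle$. Differentiating at fixed $z$ gives

$$
\mathcal Z'(d)=\frac z{d^2}\,\overline{\int_x^{x+d}[g(y)-g(x+d)]\,dy}.
$$

We may subtract $e^{-z}\rho(y)$ from $g(y)$, since its contribution averages to zero. The derivative of what remains is at most $2\sqrt{\tau(y)}\,\|(u^{\mathsf N}-e^{-z})\Phi(y)\|$. Hence

$$
|\mathcal Z'(d)|\le\frac{2z}d\,(d\bar\tau)^{1/2}\Big(\mathbb E\big[\mathsf N(u^{\mathsf N-1}-e^{-z})^2\big]\Big)^{1/2}.
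$$

If $d\ge\max(1,2z)$, then

$$
\mathsf N(u^{\mathsf N-1}-e^{-z})^2\lesssim(1+z)^4\,d\,\big[\varphi(\mathsf N/d-1)+d^{-2}\big].
$$

By (S4), its mean is $O((1+z)^4)$. For smaller $d$ the mean is at most $4d\lesssim1+z$. Integrating in $d$ gives

$$
|\mathcal Z(M)-\mathcal Z(d)|\lesssim(1+z)^3\gamma^{3/4}\sqrt M=(1+z)^3\delta .
$$

At scale $M$, put $z'=-M\log(1-z/M)=z+z^2/2M+O(z^3/M^2)$. For all $X\ge-1$,

$$
e^{-z'(1+X)}=e^{-z'}\big[1-z'X+\tfrac12z'^2\varphi(X)\big]+O\big((1+z)^3\varphi_3(X)\big).
$$

Take the mean, using $\mathbb EX=0$ and Lemma 2. The terms of order $1/M$ cancel, which gives the claim. ∎

### S5. Mean-square bound on the OBDM

**Lemma 4.**

$$
\overline{\int_{\mathbb R}\big|\rho_1(x,y)-e^{-2|x-y|}\big|^2dy}\lesssim\delta\,|\log\gamma|^5 .
$$

*Proof.* With $J$ the window centered at $x$, let

$$
\beta(x)=M\int_J\tau+\langle\varphi_3(X)\rangle+\varphi(\langle X\rangle).
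$$

By (S4) and Lemma 2, $\bar\beta\lesssim1/\ell$. For $y,y'\in J$ we have $\|\Phi(y)-\Phi(y')\|^2\le\beta$, and therefore $\rho\lesssim1+\beta$ on $J$. If $\beta>1$, the integral in the lemma is $\lesssim\beta$ by (S1). So assume $\beta\le1$. Put $R=|\log\gamma|$ and $B=[x-R,x+R]$.

*Short distances.* Let $r=|x-y|\le R$. In (S1), replace both $\Phi(x)$ and $\Phi(y)$ by $\Phi(y')$ and average over $y'\in J$. Up to $O(\sqrt\beta)$, this gives

$$
\sum_m\frac mM\int|\Psi_m|^2\prod_{j=2}^ms(x_j).
$$

Here $\Psi_m$ is the component of $\Psi$ with $m$ particles $x_1,\dots,x_m$ in $J$. The function $s$ is $-1$ between $x$ and $y$, and $+1$ elsewhere.

Replace the factors $s(x_j)$, one at a time, by their mean $1-2r/M$ over $J$. The difference has a primitive that is bounded by $2r$ and vanishes at both ends of $J$. Each replacement therefore changes the integral by at most $4r\|\Psi_m\|\|\partial_j\Psi_m\|$. The total error from $m\le2M$ is $O(r\sqrt\beta)$. The sectors $m>2M$ contribute $O(\langle\varphi_3\rangle)$ both before and after the replacement. Consequently,

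$$
\rho_1(x,y)=\big\langle(1+X)(1-2r/M)^{N_J-1}\big\rangle+O(R\sqrt\beta).
$$

Expand to first order in $X$. Since $|\langle X\rangle|\lesssim\sqrt\beta$ and $\langle\varphi(X)\rangle\lesssim\beta^{2/3}$,

$$
|\rho_1(x,y)-e^{-2r}|\lesssim R^2(\sqrt\beta+1/M).
$$

The region $y\in B$ thus contributes $O(R^5/\ell)$ on average.

*Long distances.* Let $P$ project onto states in which all particles in $B$ occupy the constant orbital of $B$. Let $Q=1-P$, and let $P_0$ project onto $N_B=0$. The Neumann gap gives $\langle Q\rangle\lesssim R^2\langle T_B\rangle$.

For $g$ supported outside $B$, the operator $\psi(g)=\int g\psi$ commutes with $P$. Hence

$$
\langle\psi(x)\Psi,\psi(g)\Psi\rangle=\langle P\psi(x)\Psi,\psi(g)\Psi\rangle+\langle\psi(x)\Psi,\psi(g)Q\Psi\rangle .
$$

The Pauli bound $\|\psi(g)\|\le\|g\|_2$ now gives

$$
\int_{y\notin B}|\rho_1(x,y)|^2dy\le2\|P\Pi_x\Phi(x)\|^2+2\rho(x)\langle Q\rangle .
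$$

The point $x$ is the center of $B$, so the function that is $-1$ on its left and $+1$ on its right is orthogonal to the constant orbital. It follows that $P\Pi_xP=\Pi_{x-R}P_0$, and

$$
\|P\Pi_x\Phi(x)\|\le\|P_0\Phi(x)\|+\|Q\Phi(x)\| .
$$

Each projection $E=P_0,Q$ commutes with $N_J$ and with $b(y')$ for $y'\notin B$. Replace $\Phi(x)$ by $\Phi(y')$ and average over $y'\in J\setminus B$:

$$
\|E\Phi(x)\|^2\lesssim\beta+\langle EN_J\rangle/M\lesssim\beta+\langle E\rangle .
$$

Finally, $\mathbb EQ\lesssim R^3\gamma^{3/2}$ by (S4). Lemma 3 with $z=d=2R$ gives $\mathbb EP_0\lesssim\gamma^2+R^4\delta$. The integral of $e^{-4|x-y|}$ outside $B$ is $O(\gamma^4)$. Adding these bounds proves the lemma. ∎

### S6. Proof of the Theorem

For trace-class operators $0\le G,G'\le1$, expansion in their two eigenbases gives Klein's inequality

$$
\big|\operatorname{Tr}[f(G)-f(G')-f'(G')(G-G')]\big|\le\tfrac12\|f''\|_\infty\|G-G'\|_{\rm HS}^2. \tag{S12}
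$$

Constants may now depend on $f$.

*One cell.* Let $\rho_1^I$ be the restriction of $\rho_1$ to $I$. Let $\Gamma_I$ be the periodization of $e^{-2|x-y|}$ on $I$. Its eigenvalues are $\mathcal L(k/2)$, with $k\in2\pi\mathbb Z/L$. By Lemma 4,

$$
\|\rho_1^I-\Gamma_I\|_{\rm HS}^2\lesssim L\delta|\log\gamma|^5 .
$$

It remains to evaluate the linear term in (S12). Let $\kappa(r)$ have Fourier transform $f'(\mathcal L(k/2))-f'(0)$. This transform is a multiple of $\mathcal L(k/2)$ plus a smooth function that is $O(k^{-4})$ together with all its derivatives. So $\kappa$ and $\kappa'$ are bounded on $r>0$ and decay faster than any power. Since $\operatorname{Tr}(\rho_1^I-\Gamma_I)=o(L)$, the linear term per unit length is

$$
2\int_0^\infty\kappa(r)\big[\overline{\rho_1(x,x+r)}-e^{-2r}\big]dr .
$$

Put $Z(r)=\mathbb E(-1)^{N_{[x,x+r]}}$. Then

$$
Z'(r)=-2\,\overline{\langle\Phi(x+r),(-1)^{N_{[x,x+r]}}\Phi(x+r)\rangle},
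$$

and (S1) and (S4) give

$$
\overline{\rho_1(x,x+r)}=-\tfrac12Z'(r)+O(r\gamma^{3/4}).
$$

Lemma 3 with $d=r$ and $z=2r$ gives

$$
Z(r)=e^{-2r}(1-2\eta r^2)+O\big((1+r)^4\delta\big).
$$

For $r>M$ this estimate is trivial. After integration by parts, the linear term becomes

$$
2\eta\int_0^\infty\kappa(r)\,(2r-2r^2)e^{-2r}dr+O(\delta).
$$

At $k=2q$, the Fourier transform of $(2|r|-2r^2)e^{-2|r|}$ is

$$
\frac{q^2(3-q^2)}{(1+q^2)^3}=\mathcal L(1-\mathcal L)(4\mathcal L-1),
$$

and its integral vanishes. Parseval's identity and (S12) now give Eq. (1) for $\rho_1^I$, with an error $O(\delta|\log\gamma|^5)=O(\gamma^{1/2+1/120})$ per particle.

*The whole trap.* Fix $n_*>0$ and partition an interval containing the support of $n(s)$ into small cells. By (S2) and the continuity of $n$, a fine enough partition makes every cell with mean density at least $n_*$ satisfy the energy assumption of Sec. S1.

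Apply (S12) with $G=\rho_1$ and $G'=\bigoplus_I\rho_1^I$, including the exterior as one more block. The linear term vanishes because $G-G'$ has no diagonal blocks. We estimate the blocks as follows.

- In cells with density at least $n_*$ and small $\gamma$, Lemma 4 bounds the off-diagonal rows, and the one-cell result applies.
- In cells where $\gamma$ exceeds a fixed constant, use (S1) and $|f(\lambda)|\le\|f'\|_\infty\lambda$. All errors are then $O(\gamma^{1/2+1/120})$ per particle.
- Cells with density below $n_*$ contain $O(n_*N)$ particles, and the exterior contains $o(N)$. The same elementary bounds apply to them.

Let $N\to\infty$, then refine the partition, and then let $n_*\to0$. The sums over cells converge to the integrals defining $\eta$ and $\Delta$. This proves Eq. (1).

The same estimates bound $N^{-1}\|\rho_1-\bigoplus_I\Gamma_I\|_{\rm HS}^2$ by $C\Delta$ in these limits, where each $\Gamma_I$ is scaled to the density of its cell. The number of eigenvalues of $\bigoplus_I\Gamma_I$ above $\mathcal L(q)$ is $2Nq/\pi+O(1)$, uniformly in $q$. Its ordered eigenvalues are therefore $\mathcal L\big(\pi(j+O(1))/2N\big)$. The Hoffman–Wielandt inequality bounds the sum of squared differences of ordered eigenvalues by the squared Hilbert–Schmidt distance. This proves Eq. (2). ∎
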